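\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\mathfrak t}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\ag}{\mathfrak a}
\newcommand{\C}{\mathbf C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\Sig}{\operatorname{Sig}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}[1]{\medskip\noindent{\sc #1}}
\newcommand{\sub}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\it Proof}. }

\begin{document}
\title{A weighted multiplicity formula without positivity\\
for twisted Spin$^c$-Dirac and Signature operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tian and Zhang proved a weighted quantization formula for Spin$^c$-Dirac operators twisted by exterior powers of the cotangent bundle, for Hamiltonian torus actions and $\mu$-positive coefficients. We prove a formula of this kind for every compact connected group, every closed almost complex manifold, every equivariant vector bundle and every level, regular or singular. In general it involves thickened reduced spaces. It involves only ordinary reduced spaces when the group is a torus, and also for the Signature operator of any oriented manifold and any group. Thus signature quantization commutes with non-Abelian reduction without any positivity. We also show that these two statements are sharp.
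\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

In [TZ2], Tian and Zhang showed that the principle ``quantization commutes with reduction'' ([GS]; see [MS, TZ1]) persists, with binomial weights, when the Spin$^c$-complex is twisted by exterior powers of the cotangent bundle. They assume a symplectic form, an Abelian group, a regular level and a strictly positive coefficient bundle. We prove a weighted multiplicity formula with none of these assumptions, and we examine when it can be written with ordinary reduced spaces.

Let $G$ be a compact connected Lie group acting on a closed manifold $M$. We identify its Lie algebra $\g$ with $\g^*$ by an invariant inner product. Let $E$ be an equivariant Hermitian vector bundle with an invariant Hermitian connection $\nabla^E$ of curvature $R^E$. We treat two cases together.
\begin{itemize}
\item[(C)] $M$ has an invariant almost complex structure $J$, and $y$ is a variable. With $Q$ the equivariant index of the twisted Spin$^c$-Dirac operator, we put
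\[
Q_y(M,E)=\sum_p y^p\,Q\big(M,\wedge^{p,0}(T^*M)\otimes E\big)\in R(G)[y].\tag{0.1}
\]
\item[(S)] $M$ is only oriented and of even dimension, and $y=1$. Then $Q_1(M,E)=\Sig(M,E)$ is the equivariant index of the Signature operator twisted by $E$.
\end{itemize}
The two definitions agree when both apply. For $V\in\g$, let $r^E_V=L^E_V-\nabla^E_V$, where $L_V^E$ is the Lie derivative. In this notation, [TZ2, Theorem 0.2] reads
\[
Q_y(M,E)^G=(1+y)^{\dim G}\,Q_y(M_G,E_G).\tag{0.2}
\]
Here $M$ is symplectic, $G$ is a torus with moment map $\mu$ acting freely on $\mu^{-1}(0)$, and $M_G=\mu^{-1}(0)/G$. The bundle $E$ has to be {\it $\mu$-positive}: $\sqrt{-1}\,r^E_{\mu(x)}>0$ at each critical point $x\notin\mu^{-1}(0)$ of $|\mu|^2$.

Positivity cannot simply be deleted from (0.2); see [TZ2, Remark 3.4]. Instead we let $E$ supply its own moment map. Let $X=\mathbf P(E)$ be the bundle of lines in $E$, and let $L\to X$ be the tautological line bundle. Define $\Phi:X\to\g$ by
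\[
\langle\Phi(\C e),V\rangle=\sqrt{-1}\,\langle r_V^Ee,e\rangle,\qquad |e|=1.\tag{0.3}
\]
If $E$ is a prequantum line bundle, then $X=M$, $L=E$ and $\Phi=2\pi\mu$.

Let $T$ be a maximal torus, with Weyl group $W$, roots $R$ and positive roots $R_+$. Write $\g=\tg\oplus\m$ and $\m=\bigoplus_{\alpha\in R_+}\m_\alpha$. Let $I$ be the complex structure on $\m$ for which $T$ acts on $\m_\alpha$ by $e^\alpha$, where $e^\alpha(\exp V)=e^{\sqrt{-1}\langle\alpha,V\rangle}$. For a dominant weight $\lambda$, the index $Q_y$ of the prequantized coadjoint orbit through $\lambda$ is the Hall--Littlewood polynomial
\[
P_\lambda=\sum_{\nu\in W\lambda}e^\nu\prod_{\alpha\in R,\ \langle\alpha,\nu\rangle>0}\frac{1+ye^{-\alpha}}{1-e^{-\alpha}}.\tag{0.4}
\]
These form a basis of $R(G)[y]$ over $\mathbf Z[y]$ (Lemma 2.4), so we can write
\[
Q_y(M,E)=\sum_\lambda m_\lambda P_\lambda.\tag{0.5}
\]
The $m_\lambda$ determine all multiplicities; for instance $Q_y(M,E)^G=\sum m_\lambda P_\lambda^G$. For a torus, $P_\lambda=e^\lambda$ and $m_0=Q_y(M,E)^G$.

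Fix $\lambda$, and a vector $\eps$ in the open positive chamber. Let $\mathcal F_\lambda$ be the set of pairs $\sigma=(H,F)$, where $H\subset T$ is a subtorus, possibly trivial, and $F$ is a component of $X^H$ over which $H$ acts on $L$ by $e^\lambda$. For such a pair write $\eps=\eps'+\eps''$ with $\eps'\in\h$ and $\eps''\perp\h$. Let $R_H$ be the set of positive roots orthogonal to $\h$, and let $\m_H=\bigoplus_{\alpha\in R_H}\m_\alpha$. Put $\xi_\sigma=\lambda+\eps''$ and
\[
\begin{aligned}
X_\sigma&=\{x\in F:\ \Phi(x)=\xi_\sigma\}/T,\\
B_\sigma&=\Big\{(x,z)\in F\times\m_H:\ \Phi_\tg(x)-\sum_{\alpha\in R_H}|z_\alpha|^2\alpha=\xi_\sigma\Big\}/T,
\end{aligned}\tag{0.6}
\]
where $\Phi_\tg$ is the $\tg$-component of $\Phi$. Thus $X_\sigma$ is the ordinary reduced space of $F$ by the centralizer of $H$, at a level near $\lambda$. The space $B_\sigma\supset X_\sigma$ is a thickening of it, on which a circle $K=\{u\}$ acts by rotating $z$.

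For almost all $\eps$ these are closed orbifolds, empty for all but finitely many $\sigma$. They carry the line bundle $L_\lambda$ induced by $L\otimes\C_{-\lambda}$, and their indices $Q_y$ are defined in Section 1. Finally put
\[
a_\sigma=\dim T/H,\qquad d_\sigma=n_\sigma-\#\{\alpha\in R_+:\langle\alpha,\eps'\rangle<0\},
\]
where $n_\sigma$ counts the weights $w$ of the complex normal bundle of $F$ with $\langle w,\eps'\rangle<0$. In case (S) we give the normal bundle the complex structure for which $n_\sigma=0$, and this orients $F$.

\st{Definition 0.1.} {\it In case {\rm(C)}, $E$ is semipositive along the orbits if $\sqrt{-1}R^E(V_M,JV_M)\ge0$ for all $V\in[\g,\g]$.}

\medskip
This condition is empty when $G$ is Abelian. Our main result is the following.

\st{Theorem 0.2.} {\it Let $G$ and $E$ be arbitrary, and let $\lambda$ be any dominant weight. The following hold for almost every sufficiently small $\eps$ in the open positive chamber.

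{\rm a)} In both cases {\rm(C)} and {\rm(S)}, with no further assumption,
\[
m_\lambda=\sum_{\sigma\in\mathcal F_\lambda}(1+y)^{a_\sigma}(-y)^{d_\sigma-|R_H|}\,Q_y(B_\sigma,L_\lambda)\big|_{u=-y}.\tag{0.7}
\]

{\rm b)} In case {\rm(S)} with no further assumption, and in case {\rm(C)} if $E$ is semipositive along the orbits (in particular, if $G$ is Abelian),
\[
m_\lambda=\sum_{\sigma\in\mathcal F_\lambda}(1+y)^{a_\sigma}(-y)^{d_\sigma}\,Q_y(X_\sigma,L_\lambda).\tag{0.8}
\]}

At a regular value, (0.8) has a single term.

\st{Corollary 0.3.} {\it Let $E$ be arbitrary.

{\rm a)} Let $G$ be Abelian and $M$ almost complex. If $0$ is a regular value of $\Phi$ and $X_G=\Phi^{-1}(0)/G$, then for all $p\geq0$,
\[
\dim Q\big(M,\wedge^{p,0}(T^*M)\otimes E\big)^G=\sum_{k=0}^p\binom{\dim G}{p-k}\dim Q\big(X_G,\wedge^{k,0}(T^*X_G)\otimes L_0\big).\tag{0.9}
\]

{\rm b)} Let $G$ be any compact connected group, and let $M$ be oriented and of even dimension. If $\lambda$ is a regular value of $\Phi$, then the coefficient of $P_\lambda$ in $\Sig(M,E)$ is
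\[
m_\lambda=\begin{cases}2^{\dim T}\Sig\big(\Phi^{-1}(\lambda)/T,L_\lambda\big)&\text{if $\lambda$ is strictly dominant,}\\0&\text{otherwise.}\end{cases}\tag{0.10}
\]}

One would like (0.8) to hold for all groups, all $y$ and all $E$ at once. This is false, and no change of basis or of weights repairs it. Any formula like (0.8) forces $m_\lambda=0$ when $\lambda\notin\Phi(X)$, and even this consequence fails.

\st{Theorem 0.4.} {\it {\rm a)} Let $\varrho$ be a virtual representation of $U(n)$ which is not a linear combination of the exterior powers of $\C^n$. Then there are a torus $G$, a complex $G$-manifold $M$ of dimension $n$ and a line bundle $L$ such that $0\notin\Phi(M)$ but $Q(M,\varrho(T^*M)\otimes L)^G\ne0$.

{\rm b)} Let $G$ be non-Abelian and $y\in\C\setminus\{1,-1\}$. There is no basis $\{b_\lambda\}$ of $R(G)\otimes\C$, indexed by the dominant weights, such that $Q_y(M,L)$ lies in the span of $\{b_\lambda:\lambda\in\Phi(M)\}$ for all $(M,J,L)$.}

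\medskip
The value $y=-1$ gives the de Rham--Hodge operator and is elementary (Remark 3.2). So for non-Abelian groups, the Signature operator is the only other member of the family (0.1) that needs no positivity.

Several related results are known. For $p=0$ and line bundles, (0.9) is due to Paradan [P, Theorem A]; see [CKT] for the circle. For $p=0$ and general $G$, Paradan and Vergne treat semi-ample line bundles in [PV1]. In [PV2] they remove positivity altogether, using the moment map of the determinant line bundle and $\rho$-shifted levels. Teleman [T, Section 7] treats equivariant differential forms twisted by an ample line bundle on a projective manifold, and Agapito [A] treats all levels for toric manifolds.

Signature quantization of oriented manifolds was introduced by Guillemin, Sternberg and Weitsman [GSW]. For $y=1$ and strictly dominant $\lambda$, the $P_\lambda$ are their twisted representations (see [GR]). We claim no novelty for (0.10) when $G$ is a torus and $E$ is a line bundle. To our knowledge, (0.7) and the non-Abelian case (S) of (0.8) and (0.10) are new.

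The Abelian part of our proof is a direct application of the localization theorem of [P, PV1], and it also recovers (0.2). The main work is the passage to non-Abelian groups. Comparing a quotient by $G$ with a quotient by $T$ is an idea of Martin [Ma], and extra coordinates indexed by the roots appear in the ``associated Cartan theory'' of [HKM]. The step from $B_\sigma$ to $X_\sigma$ is modelled on Hirzebruch's formula expressing the signature of an involution by the self-intersection of its fixed point set (see [AS2, Section 6]).

Section 1 constructs the indices on the reduced spaces and proves a pointwise inequality. Section 2 proves Theorem 0.2. Section 3 derives Corollary 0.3 and (0.2), and proves Theorem 0.4.

\section{Twisted Dirac operators on reduced spaces and a pointwise inequality}

In a) we replace $E$ by a line bundle. In b) we define $Q_y$ on quotients by a torus and recall the orbifold index formula. In c) we apply this to the spaces (0.6).

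For a Hermitian bundle $\mathcal V$, let
\[
S_y(\mathcal V)=\sum_py^p\wedge^{0,*}(\mathcal V^*)\otimes\wedge^{p,0}(\mathcal V^*).
\]
Its coefficients are Clifford modules, graded by the parity of the first factor. For an oriented Euclidean bundle of even rank, let $S_1(\mathcal V)$ be $\wedge\mathcal V^*\otimes\C$ with the Signature grading. The two definitions agree when both apply, and $S_y(\mathcal V\oplus\mathcal V')=S_y(\mathcal V)\otimes S_y(\mathcal V')$. By definition, $Q_y(M,E)$ is the index of $S_y(TM)\otimes E$.

We use the convention $V_M(x)=\frac d{ds}\exp(sV)x|_{s=0}$.

\sub{a). Passage to a line bundle.}
Identify a line $\ell\subset E_x$ with the quotient $E_x/\ell^\perp$. This gives the fibres of $X$ the complex structure for which $L=\mathcal O(1)$. The connection splits $TX$ into horizontal and vertical parts, so $X$ is almost complex in case (C) and oriented in case (S). Give $L\subset E$ the projected connection, and put $\Omega=\sqrt{-1}R^L$.

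Since $r^L_V=\langle r_V^Ee,e\rangle$, the map $\Phi$ is the Kostant moment map of $L$. It is equivariant and satisfies
\[
d\langle\Phi,V\rangle=i_{V_X}\Omega.\tag{1.1}
\]
If $V_X(x)=0$, then $\exp V$ acts on $L_x$ by $e^{\sqrt{-1}\langle\Phi(x),V\rangle}$.

\st{Lemma 1.1.} {\it One has $Q_y(X,L)=Q_y(M,E)$. If $E$ is semipositive along the orbits, then $\Omega(V_X,JV_X)\ge0$ for all $V\in[\g,\g]$.}

\pf By Bott's formula, the groups $H^q(\mathbf P(E_x),\Omega^p(1))$ vanish except for $p=q=0$, where one gets $E_x$. The first claim therefore follows from the multiplicativity of the index in fibre bundles [AS1].

The form $\Omega$ is the sum of the horizontal form $\sqrt{-1}\langle R^Ee,e\rangle$ and a positive multiple of the vertical Fubini--Study form. The horizontal part of $V_X$ is the lift of $V_M$. This gives the second claim. $\Box$

\sub{b). Quotients by a torus.}
Let $T\times K$, with $K=S^1$, act on a manifold $Y$ of type (C) or (S). Suppose that a subtorus $H\subset T$ acts trivially, and put $\ag=\h^\perp\subset\tg$. Let $\psi$ be an invariant map from $Y$ to a translate of $\ag$. Let $Z$ be a compact regular level of $\psi$ on which $T/H$ acts locally freely.

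Then $B=Z/T$ is an orbifold, possibly non-effective. The bundle $\cT=TY|_Z$ has a real splitting
\[
\cT\cong TB\oplus\ag_\C.\tag{1.2}
\]
The real part of $\ag_\C$ is the tangent space to the orbits. The imaginary part is an invariant complement of $TZ$, identified with $\ag$ by $d\psi$.

The splitting orients $B$. It also defines Clifford modules $S'_y$ on $B$ by $S_y(\cT)=S_y'\otimes\wedge^{0,*}(\ag_\C^*)$. For an equivariant bundle $E$ on which $H$ acts trivially, set
\[
Q_y(B,E)=(1+y)^{-\dim\ag}\operatorname{ind}(S_y'\otimes E).\tag{1.3}
\]
This is a function of $u\in K$. In case (S) it is the twisted signature of $B$. In case (C), the coefficient of $y^k$ is the index of the Spin$^c$-Dirac operator of $B$ twisted by $\wedge^{k,0}(T^*B)\otimes E$. Here $\wedge^{k,0}(T^*B)$ means the $k$-th exterior power of the virtual bundle $\cT^*-\C^{\dim\ag}$. For symplectic quotients these are the operators of [TZ2].

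Let $u\in K$ have finite order. For $\tau\in T/H$ put $g=(\tau,u)$. Let $\cT_\zeta$ be the $\zeta$-eigenbundle of $g$ over $Z^g$, with Chern roots $x_{\zeta,j}$. The orbifold index theorem [Kaw, V] gives the finite sum
\[
Q_y(B,E)(u)=(1+y)^{-\dim\ag}\sum_{\tau\in T/H}\int_{Z^g/T}\operatorname{ch}_g(E)\prod_{\zeta,j}f_\zeta(x_{\zeta,j}),\tag{1.4}
\]
where the integrals are orbifold integrals and
\[
f_1(x)=x\,\frac{1+ye^{-x}}{1-e^{-x}},\qquad f_\zeta(x)=\frac{1+y\zeta^{-1}e^{-x}}{1-\zeta^{-1}e^{-x}}\quad(\zeta\ne1).
\]

In case (S), formula (1.4) is read as in the $G$-signature theorem [AS2, Section 6]. The bundles $\cT_1$ and $\cT_{-1}$ are real. Their complement is given any invariant complex structure, and this orients $\cT_1\oplus\cT_{-1}$. The result does not depend on that choice. The series $f_1(x)$ and $f_{-1}(x)/x$ are even, and $\prod_jx_{-1,j}$ is the Euler class of $\cT_{-1}$ with twisted coefficients.

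\sub{c). The orbifolds $B_\sigma$ and $X_\sigma$.}
Fix $\sigma=(H,F)$. On $F$, the map $\Phi$ takes values in $(\lambda+\ag)\oplus\m_H$. Let $\Phi_\m$ be its second component. For $\alpha\in R_H$ we have
\[
\langle\alpha,\xi_\sigma\rangle=\langle\alpha,\lambda+\eps\rangle>0.\tag{1.5}
\]
Put
\[
Y_\sigma=\{x\in F:\ \Phi_\m(x)=0,\ \langle\alpha,\Phi(x)\rangle>0\text{ for all }\alpha\in R_H\}.
\]
Since $d\Phi(z_X)=[z,\Phi]$, the map $\Phi_\m$ is a submersion along $Y_\sigma$. So $Y_\sigma$ is a submanifold.

Write $\overline\m_H$ for $(\m_H,-I)$, and let $K$ act on it by scalar multiplication. Thus $T\times K$ acts on $\overline\m_\alpha$ by $ue^{-\alpha}$. Let $\Psi(x,z)=\Phi_\tg(x)-\sum|z_\alpha|^2\alpha$ on $F\times\overline\m_H$. This map is proper, because the positive roots lie in an open half-space.

We call $\eps$ {\it generic} if the following two conditions hold.
\begin{itemize}
\item[(i)] For every subtorus $H$, the vector $\eps'$ generates a dense subgroup of $H$.
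\item[(ii)] For every $\sigma$, the point $\xi_\sigma$ is a regular value of $\Psi:F\times\overline\m_H\to\lambda+\ag$ and of $\Phi:Y_\sigma\to\lambda+\ag$.
\end{itemize}
There are countably many subtori. By the theorems of Sard and Fubini, almost every $\eps$ is generic.

If $V\in\ag$ fixes a point, then by (1.1) the $V$-components of both maps in (ii) are critical there. Hence $T/H$ acts locally freely on both levels. In particular, a level is nonempty only if $\h$ is one of the finitely many isotropy algebras of $T$ on $X\times\m$. Now $Q_y(B_\sigma,L_\lambda)$ is defined by b), with $Y=F\times\overline\m_H$.

To treat $X_\sigma$, assume the hypotheses of Theorem 0.2 b). For $x\in F$ define $A_x:\m_H\to T_xF$ by
\[
Az=z_X-J(Iz)_X\quad\text{in case (C)},\qquad Az=z_X\quad\text{in case (S)}.
\]
The map $A$ is $T$-equivariant. In case (C) it satisfies $AI=JA$.

\st{Lemma 1.2.} {\it If $x\in F$ and $\Phi(x)=\eta\in\tg$, then for all $z\in\m_H$,
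\[
-\langle d\Phi(A_xz),Iz\rangle\ \ge\ \sum_{\alpha\in R_H}\langle\alpha,\eta\rangle|z_\alpha|^2.\tag{1.6}
\]}

\pf By (1.1), the left side equals $\Omega(Az,(Iz)_X)$. By equivariance,
\[
\Omega(z_X,(Iz)_X)=\langle[Iz,\eta],z\rangle=\sum\langle\alpha,\eta\rangle|z_\alpha|^2.
\]
This settles case (S). In case (C) there is the additional term $\Omega((Iz)_X,J(Iz)_X)$, which is nonnegative by Lemma 1.1. $\Box$

\medskip
Along $Y_\sigma$, the endomorphism $D=d\Phi_\m\circ A$ of $\m_H$ therefore satisfies
\[
\langle Dz,Iz\rangle<0\qquad(z\ne0).\tag{1.7}
\]
So $D$ is invertible, and $TF|_{Y_\sigma}=TY_\sigma\oplus A\m_H$. We give $TY_\sigma\cong TF/A\m_H$ the quotient complex structure in case (C), and the quotient orientation in case (S). Then $Q_y(X_\sigma,L_\lambda)$ is defined by b), with $Y=Y_\sigma$ and $K$ acting trivially.

\section{Proof of the main theorem}

In a) we prove the formula for tori, keeping track of a commuting circle action. In b) we apply it to an auxiliary manifold and obtain (0.7). In c) we localize the index of $B_\sigma$ to $X_\sigma$ and obtain (0.8).

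\sub{a). The Abelian case.}
Let $T\times K$ act on a closed manifold $N$ of type (C) or (S). Let $\phi:N\to\tg$ be an invariant map with $d\langle\phi,V\rangle=i_{V_N}\Omega$ for $V\in\tg$, where $\Omega$ is a closed invariant $2$-form, possibly degenerate.

The zero set of the vector field $x\mapsto\phi(x)_N(x)$ is a finite disjoint union of sets $C_\beta=N^\beta\cap\phi^{-1}(\beta)$. Let $F$ be a component of $N^\beta$ meeting $C_\beta$. Deforming the symbol of a graded Clifford module $\cE'$ on $F$ by this vector field gives a transversally elliptic symbol near $C_\beta\cap F$. We denote its index by $Q(F,\cE';C_\beta)$.

\st{Theorem 2.1} (Paradan [P]; Paradan--Vergne [PV1]). {\it Let $\cE$ be an equivariant graded Clifford module on $N$. Give the normal bundle $\cN$ of $F$ the complex structure whose weights $w$ satisfy $\langle w,\beta\rangle<0$. Define $\cE_F$ by $\cE|_F=\cE_F\otimes\wedge^{0,*}(\cN^*)$. Then
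\[
\operatorname{ind}\cE=\sum_{\beta,F}Q\big(F,\cE_F\otimes\operatorname{Sym}\cN^*;C_\beta\big).\tag{2.1}
\]
Suppose moreover that $\beta$ generates the subtorus $H$, that $\beta$ is a regular value of $\phi:F\to\beta+\h^\perp$, and that $H$ acts trivially on $\cE'$. Then $Q(F,\cE';C_\beta)^T$ is the index of the Clifford module which $\cE'$ induces on $(C_\beta\cap F)/T$ through {\rm(1.2)}.}

\medskip
These are identities of characters of $K$ as well. Indeed, the proof in [PV1] consists of homotopies of symbols, excision, and Atiyah's product and free action formulas [At]. Each step is equivariant for a compact group that commutes with $T$ and preserves the data.

In case (S), we now equip each normal bundle with any invariant complex structure and orient $F$ accordingly. In case (C), we use $J$. For this structure, let $n_F$ be the number of normal weights with $\langle w,\beta\rangle>0$.

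\st{Proposition 2.2.} {\it Let $E$ be an equivariant bundle on $N$. Suppose that, for every $\beta$, its weights along $C_\beta$ satisfy $\langle w,\beta\rangle\ge0$. Let $E^\beta$ be the part where equality holds. Then
\[
Q_y(N,E)^T=\sum_{\beta,F}(-y)^{n_F}\,Q\big(F,S_y(TF)\otimes E^\beta;C_\beta\big)^T.\tag{2.2}
\]}

\pf Split the normal bundle as $\cN_+\oplus\cN_-$ according to the sign of $\langle w,\beta\rangle$. Then $\cN=\overline\cN_+\oplus\cN_-$ in Theorem 2.1. As graded Clifford modules,
\[
\wedge^{0,*}(\cN_+^*)=(-1)^{n_F}\det\cN_+\otimes\wedge^{0,*}(\overline\cN{}_+^{\,*}).
\]
Hence, for $\cE=S_y(TN)\otimes E$,
\[
\cE_F=S_y(TF)\otimes E\otimes(-1)^{n_F}\sum_{j,k}y^{n_F-j+k}\wedge^j\cN_+\otimes\wedge^k\cN_-^*.
\]
All weights of $\cE_F\otimes\operatorname{Sym}\cN^*$ are nonnegative on $\beta$. The part of weight zero is $(-y)^{n_F}S_y(TF)\otimes E^\beta$. Since $\beta$ acts trivially on $F$, only this part has invariant sections. Now apply (2.1). $\Box$

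\medskip
Next let $\mathcal L$ be any $T\times K$-equivariant line bundle on $N$ with an invariant Hermitian connection. Let $\Psi$ be its $T$-moment map, and put $\mathcal L_\lambda=\mathcal L\otimes\C_{-\lambda}$. Consider the pairs $(H,F)$, where $F$ is a component of $N^H$ over which $H$ acts trivially on $\mathcal L_\lambda$.

\st{Proposition 2.3.} {\it Let $\eps$ be sufficiently small and satisfy {\rm(i)}. Suppose that $\lambda+\eps''$ is a regular value of $\Psi:F\to\lambda+\h^\perp$ for each such pair. Then, as characters of $K$,
\[
Q_y(N,\mathcal L_\lambda)^T=\sum_{(H,F)}(1+y)^{\dim T/H}(-y)^{n_F}\,Q_y\big((F\cap\Psi^{-1}(\lambda+\eps''))/T,\mathcal L_\lambda\big),\tag{2.3}
\]
where $n_F$ counts the normal weights with $\langle w,\eps'\rangle<0$.}

\pf For $x\in N$, let $H$ be the identity component of its stabilizer in $T$, and let $b\in\h$ be the weight of $H$ on $(\mathcal L_\lambda)_x$. Thus $b$ is the $\h$-component of $\Psi(x)-\lambda$. Only finitely many pairs $(H,b)$ occur. We take $|\eps|$ smaller than every nonzero $|b|$.

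Put $\phi=\Psi-\lambda-\eps$. If $x\in C_\beta$, then $\beta=\phi(x)$ lies in $\h$, so $\beta=b-\eps'$. Therefore
\[
\langle b,\beta\rangle=|b|^2-\langle b,\eps\rangle\ge0,
\]
with equality exactly when $b=0$. So Proposition 2.2 applies, and only the points with $b=0$ contribute.

At such a point, $\beta=-\eps'$ and $\Psi(x)=\lambda+\eps''$. By (i), $\beta$ generates $H$, so it determines $H$ and $N^\beta=N^H$. Conversely, for each pair $(H,F)$ and $\beta=-\eps'$, we have $C_\beta\cap F=F\cap\Psi^{-1}(\lambda+\eps'')$ and $\mathcal L_\lambda^\beta=\mathcal L_\lambda$ on $F$. Formula (2.3) now follows from (2.2), the second part of Theorem 2.1, and (1.3). $\Box$

\sub{b). Proof of Theorem 0.2 a).}
We expand rational functions as power series in the $e^{-\alpha}$, $\alpha\in R_+$. Put
\[
\Theta=\prod_{\alpha\in R_+}\frac{1-e^{-\alpha}}{1+ye^{-\alpha}}.
\]
The next lemma is classical (compare [Kat]). We include the short proof.

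\st{Lemma 2.4.} {\it The $P_\lambda$ form a basis of $R(G)[y]$ over $\mathbf Z[y]$. For dominant $\lambda$, the coefficient $m_\lambda$ is the coefficient of $e^\lambda$ in $Q_y(M,E)\,\Theta$.}

\pf The identity $\frac{1+ye^{\alpha}}{1-e^{\alpha}}=\frac{-y-e^{-\alpha}}{1-e^{-\alpha}}$ shows that each product in (0.4) is a power series in the $e^{-\alpha}$. So $P_\lambda$ is $e^\lambda$ plus lower terms, which gives the first claim.

Now let $\kappa$ be dominant, and multiply the term of $P_\kappa$ indexed by $\nu\in W\kappa$ by $\Theta$. The factors belonging to positive roots with $\langle\alpha,\nu\rangle>0$ cancel. Every exponent that remains has the form $\nu-\gamma$, where $\gamma$ is a sum of positive roots with $\langle\alpha,\nu\rangle\le0$. If $\nu-\gamma=\lambda$ is dominant, then
\[
|\gamma|^2=\langle\gamma,\nu\rangle-\langle\gamma,\lambda\rangle\le0.
\]
Hence $\gamma=0$ and $\lambda=\nu=\kappa$. In that case the coefficient is $1$. $\Box$

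\medskip
We now realize $\Theta$ geometrically. Let $S_\alpha=\overline\m_\alpha\cup\{\infty\}$ be the Riemann sphere. The group $T\times K$ acts on its tangent line at $0$ by $w=ue^{-\alpha}$. Let $\mathcal L_\alpha\to S_\alpha$ be the line bundle of degree $-k<0$ with trivial action on the fibre at $0$. The fixed point formula gives
\[
Q_y(S_\alpha,\mathcal L_\alpha)=\frac{-y-w}{1-w}+w^k\,\frac{1+yw}{1-w}.
\]
At $u=-y$ the first term equals $-y(1-e^{-\alpha})/(1+ye^{-\alpha})$. The second term only involves $e^{-j\alpha}$ with $j\ge k$.

Let $N=X\times\prod_{\alpha\in R_+}S_\alpha$, and let $\mathcal L$ be the product of $L$ and the $\mathcal L_\alpha$. By Lemmas 1.1 and 2.4, for $k$ large,
\[
(-y)^{|R_+|}\,m_\lambda=Q_y(N,\mathcal L_\lambda)^T\big|_{u=-y}.\tag{2.4}
\]

The $T$-moment map of $\mathcal L_\alpha$ has the form $-h\alpha$, with $h(0)=0$ and $h(\infty)=k$. Every smooth rotation invariant function $h$ with these two values comes from an invariant connection: add to a given connection a suitable function times the angular form. We choose $h(z)=|z|^2$ for $|z|^2\le k-1$, and $h\geq k-1$ elsewhere. The moment map of $\mathcal L$ is then
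\[
\Psi(x,z)=\Phi_\tg(x)-\sum_\alpha h(z_\alpha)\alpha .
\]
Pairing with a strictly dominant vector shows that $\sum h(z_\alpha)$ is bounded on $\{|\Psi-\lambda|\le1\}$, uniformly in $k$. So for $k$ large this set avoids the points $z_\alpha=\infty$, and $h(z_\alpha)=|z_\alpha|^2$ near it.

Fix such a $k$, and take $\eps$ small and generic. A component of $N^H$ that contributes to (2.3) must be $F\times\prod_{\alpha\in R_H}S_\alpha$ with $\sigma=(H,F)\in\mathcal F_\lambda$, the other coordinates being $0$. Its reduced space is $B_\sigma$, and $\mathcal L_\lambda$ induces $L_\lambda$ on it.

The normal bundle of this component is the sum of the normal bundle of $F$ and the lines $\overline\m_\alpha$ with $\alpha\in R_+\setminus R_H$. By (i), $\langle\alpha,\eps'\rangle\neq0$ for these roots. The number of normal weights that are negative on $\eps'$ is thus
\[
n_\sigma+\#\{\alpha\in R_+:\langle\alpha,\eps'\rangle>0\}=d_\sigma+|R_+|-|R_H|.
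\]
Inserting (2.3) in (2.4) gives (0.7). $\Box$

\sub{c). Proof of Theorem 0.2 b).}
In view of (0.7), it remains to prove the following.

\st{Proposition 2.5.} {\it Under the hypotheses of Theorem {\rm0.2 b)}, for every $\sigma\in\mathcal F_\lambda$,
\[
Q_y(B_\sigma,L_\lambda)\big|_{u=-y}=(-y)^{|R_H|}\,Q_y(X_\sigma,L_\lambda).\tag{2.5}
\]}

\pf In case (C), both sides become Laurent polynomials in $y$ after multiplication by $(1+y)^{a_\sigma}$. So we may assume that $u=-y$ is a root of unity different from $1$. In case (S), $u=-1$.

Write $B_\sigma=Z/T$ and $X_\sigma=C/T$, and identify $C$ with $C\times\{0\}\subset Z$. Put $\cT=(TF\oplus\overline\m_H)|_Z$ and $\cT'=TY_\sigma|_C$. Fix $g=(\tau,u)$, and write $\tau^\alpha=e^\alpha(\tau)$. We compare the terms indexed by $\tau$ in formula (1.4) for $B_\sigma$ and for $X_\sigma$.

\medskip
{\it Step 1: an Euler class.} Since $y=-u$, the series
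\[
f_u(x)=\frac{1-e^{-x}}{1-u^{-1}e^{-x}}
\]
is divisible by $x$. Let $U$ be the multiplicative class given by the product in (1.4), with $f_u(x)$ replaced by $f_u(x)/x$. The two terms to be compared are then
\[
\int_{Z^g/T}\operatorname{ch}_g(L_\lambda)\,e(\cT_u)\,U(\cT)
\quad\text{and}\quad
\int_{C^\tau/T}\operatorname{ch}_g(L_\lambda)\,e(\cT'_u)\,U(\cT').\tag{2.6}
\]

{\it Step 2: a section of $\cT_u$.} Consider the $T$-invariant vector field
\[
s(x,z)=\big(A_xz,\ \Phi_\m(x)\big)\in T_xF\oplus\overline\m_H
\]
on $F\times\overline\m_H$. If $(x,z)\in Z^g$, then $\tau x=x$, and $z$ lies in the sum of the $\m_\alpha$ with $\tau^\alpha=u$. Hence $\tau$ acts on $A_xz$ by $u$. In case (C) this uses $AI=JA$; in case (S) it only uses $u=-1$. Also, $\Phi_\m(x)$ is fixed by $\tau$, so $g$ acts on it by $u$. Therefore $s$ restricts to a section of $\cT_u$ over $Z^g$.

Suppose that $s(x,z)=0$ at a point of $Z$. Then $\Phi(x)=\xi_\sigma+\gamma\in\tg$, where $\gamma=\sum|z_\alpha|^2\alpha$. Since $A_xz=0$, Lemma 1.2 gives
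\[
0\ \ge\ \langle\gamma,\xi_\sigma+\gamma\rangle=\sum_{\alpha\in R_H}|z_\alpha|^2\langle\alpha,\xi_\sigma\rangle+|\gamma|^2.
\]
By (1.5), this forces $z=0$. So the zero set of $s$ on $Z^g$ is exactly $C^\tau$.

\medskip
{\it Step 3: the derivative of the section.} Along $C$ we have $\cT=\cT'\oplus A\m_H\oplus\overline\m_H$. Identifying $A\m_H$ with $\m_H$, we get
\[
\cT|_C\cong\cT'\oplus\m_H\oplus\overline\m_H.\tag{2.7}
\]
By the definition of the structure on $TY_\sigma$, this is an isomorphism of complex bundles in case (C), and of oriented bundles in case (S).

By (ii), $Y_\sigma\times\{0\}$ meets $Z$ transversally along $C$. So the normal bundle of $C$ in $Z$ is $\cT/\cT'=\m_H\oplus\overline\m_H$. The orientations of $B_\sigma$ and $X_\sigma$ given by (1.2) differ by the complex orientation of this bundle.

The field $s$ vanishes on $Y_\sigma\times\{0\}$, and its derivative on $\m_H\oplus\overline\m_H$ is
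\[
(z',z'')\longmapsto(z'',Dz').
\]
The normal bundle $\nu$ of $C^\tau$ in $Z^g$ is the $g$-fixed part of $\m_H\oplus\overline\m_H$. The derivative maps it isomorphically onto the $u$-eigenbundle $\nu'$ of $\m_H\oplus\overline\m_H$:
\[
\nu=\bigoplus_{\tau^\alpha=1}\m_\alpha\oplus\bigoplus_{\tau^\alpha=u}\overline\m_\alpha
\ \longrightarrow\
\nu'=\bigoplus_{\tau^\alpha=u}\m_\alpha\oplus\bigoplus_{\tau^\alpha=1}\overline\m_\alpha.
\]
Thus $s$ vanishes cleanly along $C^\tau$, with cokernel $\cT_u/\nu'=\cT'_u$.

By (1.7), the restriction of $D$ to the $\tau$-fixed subspace is joined to $-I$ by a segment of invertible maps. It therefore preserves the orientation of that real vector space. On the other hand, each line changes its complex structure in passing from $\nu$ to $\nu'$. So $\nu\to\nu'$ has sign $(-1)^c$, where $c$ is the number of $\alpha\in R_H$ with $\tau^\alpha\in\{1,u\}$.

Localizing the Euler class to the zero set of $s$, we find that the first integral in (2.6) equals
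\[
(-1)^c\int_{C^\tau/T}\operatorname{ch}_g(L_\lambda)\,e(\cT'_u)\,U(\cT')\,U(\m_H\oplus\overline\m_H).\tag{2.8}
\]
In case (S), the same localization formula holds with twisted coefficients, since $\nu$ and $\nu'$ are oriented and of even rank.

\medskip
{\it Step 4: cancellation of the roots.} Let $x$ be the Chern class of the line bundle induced by $\m_\alpha$, and put $t=\tau^\alpha e^x$. The corresponding quantity for $\overline\m_\alpha$ is $u/t$. If $\tau^\alpha\notin\{1,u\}$, then
\[
U(\m_\alpha\oplus\overline\m_\alpha)=\frac{1-u/t}{1-1/t}\cdot\frac{1-t}{1-t/u}=u.
\]
If $\tau^\alpha\in\{1,u\}$, then one of the two lines has eigenvalue $1$ and the other has eigenvalue $u$. Their Chern classes are opposite. The definitions of $f_1$ and $U$ multiply the product above by the ratio of these classes, which is $-1$. Hence
\[
U(\m_H\oplus\overline\m_H)=(-1)^c\,u^{|R_H|}.
\]
So (2.8) is $u^{|R_H|}$ times the second integral in (2.6). Summing over $\tau$ proves (2.5), and with it Theorem 0.2. $\Box$

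\section{Applications and sharpness}

In a) we specialize to regular values. In b) we return to $\mu$-positive bundles. In c) we prove Theorem 0.4.

\sub{a). Proof of Corollary 0.3.}
Let $\lambda$ be a regular value of $\Phi$. By (1.1), $G$ acts locally freely near $\Phi^{-1}(\lambda)$. So for small $\eps$ only the trivial subtorus contributes to (0.8), and
\[
m_\lambda=(1+y)^{\dim T}\,Q_y\big(\Phi^{-1}(\lambda+\eps)/T,L_\lambda\big).
\]
The levels $Z_s=\Phi^{-1}(\lambda+s\eps)$, $0\le s\le1$, form a smooth family. If $\lambda$ is strictly dominant, which is automatic for a torus, we may therefore replace $\eps$ by $0$. This proves (0.9) and the first line of (0.10).

Now let $\lambda$ be orthogonal to a root $\alpha$, in case (S). Orient $Z_s/T$ by
\[
TX|_{Z_s}\cong T(Z_s/T)\oplus\tg\oplus\g,
\]
where $\tg$ is tangent to the orbits and $\g=\tg\oplus\m$ is the normal bundle, via $d\Phi$. For $s>0$ this is the orientation of Section 1, because $D$ preserves orientation. Hence $m_\lambda=2^{\dim T}\Sig(Z_0/T,L_\lambda)$.

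Choose $n$ in the stabilizer $G_\lambda$ representing the reflection in $\alpha$. It acts on $Z_0/T$. It also acts on $L_\lambda$, since $e^\lambda$ extends to a character of $G_\lambda$. It preserves the orientations of $X$ and $\g$, and reverses that of $\tg$. So it reverses the orientation of $Z_0/T$, and the twisted signature vanishes. $\Box$

\sub{b). The case of $\mu$-positive bundles.}
In the situation of (0.2), apply Proposition 2.2 with $N=M$ and $\phi=\mu$. The sets $C_\beta$ make up the critical set of $|\mu|^2$. The $\mu$-positivity of $E$ says that its weights along $C_\beta$ are positive on $\beta$ for $\beta\ne0$. Thus only $\beta=0$ contributes, and (0.2) follows from Theorem 2.1 and (1.3). If the inequality is not strict, the terms of (2.2) with $\beta\neq0$ give the exact correction.

\st{Remark 3.1.} Consider the example of [TZ2, Remark 3.4], namely the circle acting on $\mathbf P^1$ with $E$ trivial. Here $\Phi=0$, and $X_\sigma$ is empty for trivial $H$. The two fixed points have $d_\sigma=0$ and $d_\sigma=1$. So (0.8) gives $m_0=1-y$, which is the correct value.

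\sub{c). Proof of Theorem 0.4.}
a) Write the character of $\varrho$ as $\sum_{b\in\mathbf Z^n}c_bx^b$. It is symmetric and is not a combination of the elementary symmetric functions. So $c_b\ne0$ for some $b$ with $b_1\notin\{0,1\}$.

Let the circle act on $\mathbf P^1$ with character $x$ on the cotangent line at $0$. Lift the action to $\mathcal O(k)$ so that it is trivial on the fibre at $0$. For the standard connection, the image of the moment map is the interval between $0$ and $k$. Also
\[
Q\big(\mathbf P^1,(T^*\mathbf P^1)^{j}\otimes\mathcal O(k)\big)=\frac{x^j-x^{k-j+1}}{1-x}.
\]
This is $x^j+\dots+x^{k-j}$ for $k\gg0$, and $-(x^{k-j+1}+\dots+x^{j-1})$ for $k\ll0$.

Take $M=(\mathbf P^1)^n$, $G=(S^1)^n$ and $L=\mathcal O(k,\dots,k)$. Suppose first that some $b$ with $c_b\neq0$ has $b_1<0$. Choose the lexicographically smallest such $b$, and $k\gg0$. Then the weight $b\notin[0,k]^n$ occurs in $Q(M,\varrho(T^*M)\otimes L)$ with multiplicity $c_b$.

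Otherwise, choose the lexicographically largest $b$ with $c_b\ne0$, so that $b_1\ge2$, and take $k\ll0$. Then the weight $b-(1,\dots,1)\notin[k,0]^n$ occurs with multiplicity $(-1)^nc_b$. In either case, tensoring $L$ with a character moves this weight to $0$.

\medskip
b) Let $M=G/T$ and $L=G\times_T\C_\lambda$, with $\lambda$ dominant and far from the walls. The only dominant element of $\Phi(M)$ is $\lambda$. Consider the two invariant complex structures $I$ and $-I$. By the fixed point formula and Weyl's character formula, the two indices $Q_y(M,L)$ are obtained from
\[
e^\lambda\prod_{\alpha\in R_+}(1+ye^{-\alpha})\qquad\text{and}\qquad e^\lambda\prod_{\alpha\in R_+}(-y-e^{-\alpha})
\]
by replacing each $e^\nu$ with the irreducible character of highest weight $\nu$.

If a basis $\{b_\lambda\}$ as in the statement existed, both indices would be multiples of $b_\lambda$. The two products would then be proportional. This is false for $y=0$. For $y\ne0$ and a simple root $\alpha$, the ratio of the coefficients of $e^{\lambda-\alpha}$ and $e^\lambda$ is $y$ in the first product and $1/y$ in the second. Hence $y^2=1$. $\Box$

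\st{Remark 3.2.} For $y=1$ a basis as in Theorem 0.4 b) exists, by (0.8). It also exists for $y=-1$. There the $P_\lambda$ are the orbit sums, and the fixed point formula gives $Q_{-1}(X,L)=\sum_F\chi(F)e^{\Phi(F)}$, summed over the components $F$ of $X^T$.

\st{Remark 3.3.} Vergne's counterexample to quantization for negative bundles (see [P, Section 1]) is $G=SU(2)$, $M=\mathbf P^1$, $L=\mathcal O(-2)$, for which $\Phi^{-1}(0)$ is empty. If $\chi$ is the adjoint character and $\alpha$ is the positive root, then $P_\alpha=\chi+y$ and
\[
Q_y(M,L)=-1-y\chi=-yP_\alpha+(y^2-1)P_0.
\]
The unwanted term $m_0=y^2-1$ vanishes exactly for the Signature and de Rham--Hodge operators.

\end{document}
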